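# Mixed Eulerian numbers and the Peterson variety: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horiguchi proved that the mixed Eulerian numbers of a root system are intersection numbers on the Peterson variety, and gave a rule for computing them. We give a short proof of the whole theorem from textbook facts, uniformly in all types. Both sides satisfy the relations $\alpha_i\varpi_i=0$, and we compare them on the product of the simple roots. There both equal $|W|$: one side counts Weyl chambers, and the other is the Euler characteristic of the flag variety. The rest is Cramer's rule.

## 1. The theorem and earlier work

### Notation

Let $G$ be a simply connected complex semisimple group of rank $n$, with maximal torus and Borel subgroup $T\subset B$, root system $\Phi$ and Weyl group $W$. Let $\Sigma=\{\alpha_1,\dots,\alpha_n\}$ be the simple roots and $\varpi_1,\dots,\varpi_n$ the fundamental weights. Their real span $\Lambda_{\mathbb R}$ has a $W$-invariant inner product $(\ ,\ )$. The Cartan matrix $C$ is defined by
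$$\alpha_i=\sum_j C_{ij}\varpi_j .$$
For $K\subseteq[n]=\{1,\dots,n\}$, let $C_K$ be the principal submatrix on $K$, and put $\varpi_K=\prod_{k\in K}\varpi_k$ and $\alpha_K=\prod_{k\in K}\alpha_k$. Recall that $\det C_K>0$ and that $C_{ij}\le0$ for $i\ne j$.

Let $D=\{\sum u_i\varpi_i: u_i\ge0\}$ be the dominant chamber. For $\lambda=\sum u_i\varpi_i\in D$, let $P(\lambda)$ be the convex hull of $W\lambda$. Normalize volume so that the parallelepiped spanned by $\Sigma$ has volume $1$. Postnikov's *mixed $\Phi$-Eulerian numbers* [P] are the coefficients $A^\Phi_{c_1,\dots,c_n}$ of the volume polynomial
$$V(\lambda)=\operatorname{Vol}P(\lambda)=\sum_{c_1+\dots+c_n=n}A^\Phi_{c_1,\dots,c_n}\frac{u_1^{c_1}}{c_1!}\cdots\frac{u_n^{c_n}}{c_n!}.$$

Let $N\in\mathfrak g$ be a regular nilpotent element, so its centralizer has dimension $n$. After conjugation, $N$ is a sum of nonzero vectors, one from each $\mathfrak g_{\alpha_i}$. The *Peterson variety* is
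$$Y=\{gB\in G/B:\operatorname{Ad}(g^{-1})N\in M\},\qquad M=\mathfrak b\oplus\bigoplus_{i=1}^n\mathfrak g_{-\alpha_i}.$$

For an integral weight $\lambda$, let $\mathcal L_\lambda=G\times^B\mathbb C_{-\lambda}$. Its sections are the functions $f$ satisfying $f(gb)=\lambda(b)f(g)$ for $b\in B$. We also write $\lambda$ for $c_1(\mathcal L_\lambda)$ and its restrictions. Thus $\varpi_i$ is the $i$-th Schubert divisor class. Cohomology has real coefficients.

**Theorem.**

1. *For all nonnegative integers $c_1,\dots,c_n$ with sum $n$,*
$$A^\Phi_{c_1,\dots,c_n}=\int_Y\varpi_1^{c_1}\cdots\varpi_n^{c_n}.$$

2. *For all $K\subseteq[n]$ and $i\in K$, we have in $H^*(Y)$*
$$\varpi_i\,\varpi_K=\sum_{j\notin K}m_{i,K}^{K\cup\{j\}}\,\varpi_{K\cup\{j\}},\qquad m_{i,K}^{K\cup\{j\}}=-\sum_{k\in K}(C_K^{-1})_{ik}\,C_{kj}.\tag{1.1}$$
*If $K$ is connected in the Dynkin diagram, then only connected sets $K\cup\{j\}$ contribute, and their coefficients are those tabulated in Section 6.*

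3. *We have*
$$\int_Y\varpi_1\cdots\varpi_n=\frac{|W|}{\det C}.$$

For irreducible $\Phi$ and connected $K$, this is Horiguchi's main theorem [H, Theorem 1.1].

### Earlier proofs

Horiguchi proves part 1 by combining Postnikov's formula for $V$, equivariant localization on the permutohedral variety, and the theorem of Abe, Fujita and Zeng [AFZ] that this variety is homologous to $Y$ in $G/B$. For part 2 he uses Drellich's Monk and Giambelli formulas [D], the Harada–Horiguchi–Masuda presentation of $H^*(Y)$ [HHM], and calculations type by type. Part 3 is deduced from results of Klyachko [K] or Croitoru [C], or by a further equivariant argument and a case check. For type A, see also [BST] and [AHKZ].

Later work has improved several parts of this picture.

- Goldin and Singh [GS] proved a uniform and equivariant version of part 2. They use Klyachko's formulas, a comparison with the permutohedral variety, and a duality theorem for Peterson Schubert classes.
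- Gui, Jia, Yu, Zhang and Zhu [GJYZZ] expressed the coefficients as ratios of entries of inverse Cartan matrices. They start from [HHM] and sum a matrix series, using the Perron–Frobenius theorem and the Sherman–Morrison formula. They recover part 3 from [GS].
- Abe and Zeng [AZ] explained the relations $\alpha_i\varpi_i=0$ of [K, HHM] geometrically. They construct a morphism from $Y$ to a toric orbifold out of pairs of sections with no common zero.
- Bogart, Castillo, de la Fuente and Plaza [BCFP] showed that the equations $\partial_{\alpha_i}\partial_{\varpi_i}V=0$ characterize $V$ up to a scalar among forms of degree $n$. Together with [HHM], this gives part 1 up to a constant factor.

### What is new

The contribution of this note is the proof. Its main idea is to normalize both sides on $\alpha_1\cdots\alpha_n$, where each is easy to evaluate, instead of on $\varpi_1\cdots\varpi_n$. This proves parts 1 and 3 together, with the exact constant. Part 2 is the solution of one linear system.

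We assume no theorem about the Peterson variety, not even its dimension or irreducibility, and no formula for $V$. The proof uses no toric variety, degeneration, equivariant cohomology or Monk–Giambelli formula. The classification of root systems appears only when we list the numerical values of (1.1).

Several ingredients are known, and we give direct proofs of them. The first equation of Lemma 2 is in [BCFP]. The sections in Lemma 3 are those of [AZ]. The description of $[Y]$ as a top Chern class in Lemma 4 is due to [AT] in type A and [AFZ] in general. Lemma 1(b) for $K=[n]$ is an instance of the classical lemma on transition determinants [W].

The background we use is basic root system theory, highest weight modules, the Bruhat decomposition, the ampleness of $\mathcal L_\rho$ for $\rho=\sum\varpi_i$, and the standard properties of Chern classes. Among the last is the following [F, Proposition 14.1 and Chapter 19].

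> **(Z)** Let $s$ be a section of a vector bundle $\mathcal E$ of rank $r$ on a smooth projective variety. Every irreducible component of its zero set has codimension at most $r$. Suppose each component contains a point where $s$ is transverse to the zero section. Then the zero set has pure codimension $r$, and its fundamental class is Poincaré dual to $c_r(\mathcal E)$.

## 2. Linear algebra

Let $R=\operatorname{Sym}(\Lambda_{\mathbb R})/(\alpha_1\varpi_1,\dots,\alpha_n\varpi_n)$, with weights in degree $1$.

**Lemma 1.**

*(a) Formula (1.1) holds in $R$, and the monomials $\varpi_K$ span $R$. In particular, $\varpi_1\cdots\varpi_n$ spans the degree $n$ part $R_n$.*

*(b) For every $K\subseteq[n]$, we have $\det(C_K)\,\varpi_K\,\alpha_{[n]\setminus K}=\alpha_1\cdots\alpha_n$ in $R$. In particular,*
$$\det(C)\,\varpi_1\cdots\varpi_n=\alpha_1\cdots\alpha_n .$$

*Proof.* (a) For $k\in K$ we have $\alpha_k\varpi_K=0$, that is,
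$$\sum_{i\in K}C_{ki}\,\varpi_i\varpi_K=-\sum_{j\notin K}C_{kj}\,\varpi_{K\cup\{j\}}.$$
Multiplying this system by $C_K^{-1}$ gives (1.1). Hence the span of the $\varpi_K$ is closed under multiplication by every $\varpi_i$. It contains $\varpi_\emptyset=1$, so it is $R$.

(b) Put $d_k=\det C_{[k]}$, with $d_0=1$. Fix $1\le k\le n$ and let $p=\varpi_1\cdots\varpi_{k-1}\,\alpha_{k+1}\cdots\alpha_n$. Then $p\varpi_j=0$ for $j>k$, and $p\alpha_i=0$ for $i<k$. So
$$\sum_{j\le k}C_{ij}\,p\varpi_j=\begin{cases}0&\text{if } i<k,\\ p\alpha_k&\text{if } i=k.\end{cases}$$
Cramer's rule gives $d_k\,p\varpi_k=d_{k-1}\,p\alpha_k$. This says that
$$d_k\,\varpi_1\cdots\varpi_k\,\alpha_{k+1}\cdots\alpha_n$$
is independent of $k\in\{0,\dots,n\}$. At $k=0$ it is $\alpha_1\cdots\alpha_n$. This proves (b) for $K=[k]$, and every $K$ has this form after renumbering. ∎

## 3. The volume polynomial

Write $\partial_\mu$ for the derivative in the direction $\mu\in\Lambda_{\mathbb R}$, so that $\partial_{\varpi_i}=\partial/\partial u_i$.

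**Lemma 2.** *We have $\partial_{\alpha_i}\partial_{\varpi_i}V=0$ for all $i$, and $\partial_{\alpha_1}\cdots\partial_{\alpha_n}V=|W|$.*

*Proof.* Write $x\le\lambda$ if $\lambda-x$ is a nonnegative combination of simple roots. Recall that $wx\le x$ for $x\in D$ and $w\in W$.

We use the classical fact that, for $x,\lambda\in D$, we have $x\in P(\lambda)$ if and only if $x\le\lambda$. "Only if" holds because $w\lambda\le\lambda$ for all $w$. Conversely, let $x\le\lambda$. Given any $\xi\in\Lambda_{\mathbb R}$, choose $w$ with $w\xi\in D$. Since $wx\le\lambda$, we get $(\xi,x)=(w\xi,wx)\le(w\xi,\lambda)=(\xi,w^{-1}\lambda)$. So no hyperplane strictly separates $x$ from $P(\lambda)$.

The $|W|$ chambers cut $P(\lambda)$ into congruent pieces. Hence
$$V(\lambda)=|W|\cdot\operatorname{Vol}\{x\in D:x\le\lambda\}\qquad(\lambda\in D).\tag{3.1}$$
In the basis $\Sigma$, the order $\le$ is coordinatewise and $\operatorname{Vol}$ is Lebesgue measure.

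For $\varepsilon>0$ put $\delta_if(\lambda)=f(\lambda)-f(\lambda-\varepsilon\alpha_i)$. Take $\lambda$ in the interior of $D$, and $\varepsilon$ so small that the box $\lambda-\sum_j[0,\varepsilon]\alpha_j$ lies in $D$. Inclusion–exclusion in (3.1) gives
$$\delta_1\cdots\delta_nV(\lambda)=|W|\cdot\operatorname{Vol}(\text{box})=|W|\,\varepsilon^n .$$
Dividing by $\varepsilon^n$ and letting $\varepsilon\to0$ proves the second equation.

Now let $\lambda\in D$ have $u_i\ge2\varepsilon$, so that $\lambda-\varepsilon\alpha_i\in D$. Substituting $x=\lambda-\sum_jt_j\alpha_j$ in (3.1) gives
$$\delta_iV(\lambda)=|W|\cdot\operatorname{Vol}\Big\{t\in\mathbb R_{\ge0}^n:\ t_i<\varepsilon,\ \ \sum_jt_jC_{jk}\le u_k\text{ for all }k\Big\}.$$
The variable $u_i$ occurs only in the inequality with $k=i$. That inequality is redundant, because $\sum_jt_jC_{ji}\le2t_i<u_i$. So the polynomial $\partial_{\varpi_i}\delta_iV$ vanishes on a nonempty open set, hence identically. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ proves the first equation. ∎

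## 4. The Peterson variety

We use two sections for each $i$.

- Let $v_i$ be a highest weight vector of the irreducible module of highest weight $\varpi_i$. Let $\Delta_i(g)$ be the coefficient of $v_i$ in the weight decomposition of $gv_i$. This is a section of $\mathcal L_{\varpi_i}$. It has no zero on the closed set $P_i/B$, where $P_i$ is the stabilizer of the line $\mathbb Cv_i$.
- For $gB\in Y$, let $q_i(g)$ be the component of $\operatorname{Ad}(g^{-1})N$ in $\mathfrak g_{-\alpha_i}\cong\mathbb C$. Since $M/\mathfrak b=\bigoplus_j\mathbb C_{-\alpha_j}$ as a $B$-module, $q_i$ is a section of $\mathcal L_{\alpha_i}$ over $Y$.

Let $w_0$ be the longest element of $W$, and let $\dot w\in G$ denote a representative of $w\in W$. Let $\mathfrak n$ and $\mathfrak n^-$ be the sums of the positive and of the negative root spaces.

**Lemma 3.**

*(a) We have $\alpha_i\varpi_i=0$ in $H^*(Y)$ for all $i$.*

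*(b) Every point of $Y$ outside the big cell $B\dot w_0B/B$ lies in some $P_i/B$.*

*Proof.* Write a point of $Y$ as $gB$, with $g=b\dot w$ and $b\in B$. The group $B$ acts diagonally on $\mathfrak n/[\mathfrak n,\mathfrak n]$, so $\operatorname{Ad}(b^{-1})N$ has a nonzero component in every $\mathfrak g_{\alpha_j}$. Therefore
$$\operatorname{Ad}(g^{-1})N\text{ has a nonzero component in every }\mathfrak g_{w^{-1}\alpha_j}.\tag{4.1}$$
This element lies in $M$, so each $w^{-1}\alpha_j$ is either positive or the negative of a simple root.

Suppose that $-\alpha_i\notin w^{-1}\Sigma$. Then $(w\varpi_i,\alpha_j)=(\varpi_i,w^{-1}\alpha_j)\ge0$ for all $j$. So $w\varpi_i$ is dominant, and hence equals $\varpi_i$. Thus $\dot w$ preserves $\mathbb Cv_i$, and so does $g$. We have shown that
$$-\alpha_i\notin w^{-1}\Sigma\quad\Longrightarrow\quad g\in P_i.\tag{4.2}$$

If $q_i(g)=0$, then the hypothesis of (4.2) holds by (4.1), so $\Delta_i(g)\ne0$. Hence $(q_i,\Delta_i)$ is a nowhere vanishing section of $\mathcal L_{\alpha_i}\oplus\mathcal L_{\varpi_i}$ over $Y$. The top Chern class $\alpha_i\varpi_i$ of this bundle therefore vanishes, which proves (a).

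If $w\ne w_0$, then $w^{-1}\Sigma\ne-\Sigma$, so the hypothesis of (4.2) holds for some $i$. This proves (b). ∎

**Lemma 4.** *The variety $Y$ has pure dimension $n$, and $\int_Y\alpha_1\cdots\alpha_n=|W|$.*

*Proof.* The exact sequence of $B$-modules $0\to M/\mathfrak b\to\mathfrak g/\mathfrak b\to\mathfrak g/M\to0$ gives an exact sequence of vector bundles
$$0\longrightarrow\bigoplus_{i=1}^n\mathcal L_{\alpha_i}\longrightarrow T_{G/B}\longrightarrow\mathcal E\longrightarrow0,\qquad\mathcal E=G\times^B(\mathfrak g/M).\tag{4.3}$$
By definition, $Y$ is the zero set of the section $s(g)=\operatorname{Ad}(g^{-1})N\bmod M$ of $\mathcal E$. We check the hypothesis of (Z).

*Every component $Z$ of $Y$ meets the big cell.* We have $\dim Z\ge n$ by (Z), and $\rho$ is ample, so $\rho^n\ne0$ in $H^*(Z)$. By Lemmas 3(a) and 1(a), $\rho^n$ is a multiple of $\varpi_1\cdots\varpi_n$. So no $\varpi_i$ vanishes on $Z$. Since $\Delta_i$ trivializes $\mathcal L_{\varpi_i}$ on $P_i/B$, the component $Z$ lies in no $P_i/B$. Being irreducible, it does not lie in their union. Now apply Lemma 3(b).

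*The section is transverse at its zeros in the big cell.* Let $gB\in Y$ with $g=b\dot w_0$. Then $X=\operatorname{Ad}(g^{-1})N$ lies in $\mathfrak n^-$. In the chart $x\mapsto g\exp(x)B$, with $x\in\mathfrak n^-$, the differential of $s$ at $0$ is $x\mapsto[X,x]\bmod M$. The map $\operatorname{ad}X$ sends $\mathfrak n^-$ into
$$\mathfrak m=\bigoplus_{\beta>0,\ \beta\notin\Sigma}\mathfrak g_{-\beta},$$
which is a complement to $M$ in $\mathfrak g$ of dimension $\dim\mathfrak n^--n$. Its kernel has dimension at most $n$, because $X$ is regular. So $[X,\mathfrak n^-]=\mathfrak m$, and the differential is onto.

By (Z), $Y$ has pure dimension $n$ and is Poincaré dual to $c_{\rm top}(\mathcal E)$. The Whitney formula for (4.3) now gives
$$\int_Y\alpha_1\cdots\alpha_n=\int_{G/B}\alpha_1\cdots\alpha_n\,c_{\rm top}(\mathcal E)=\int_{G/B}c_{\rm top}(T_{G/B})=\chi(G/B)=|W|,$$
where the last equality counts Bruhat cells. ∎

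## 5. Proof of the theorem

For $f\in\operatorname{Sym}^n(\Lambda_{\mathbb R})$, let $\partial_f$ be the corresponding differential operator with constant coefficients. Consider the two linear functionals
$$f\longmapsto\partial_fV\qquad\text{and}\qquad f\longmapsto\int_Yf .$$
By Lemmas 2 and 3(a), both factor through $R_n$. By Lemmas 2 and 4, both take the value $|W|$ on $\alpha_1\cdots\alpha_n$. This element spans $R_n$ by Lemma 1, so the two functionals are equal. Taking $f=\varpi_1^{c_1}\cdots\varpi_n^{c_n}$ proves part 1.

By Lemma 3(a), the identities of Lemma 1 hold in $H^*(Y)$. Integrating the last identity of Lemma 1(b) and using Lemma 4 proves part 3.

Lemma 1(a) gives (1.1). If $K$ is connected and $K\cup\{j\}$ is not, then $C_{kj}=0$ for all $k\in K$, so the coefficient of $\varpi_{K\cup\{j\}}$ is zero. The remaining coefficients are evaluated in Section 6. This proves part 2. ∎

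**Remark.** The coefficients in (1.1) are unique. Indeed, let $|K|=|L|$. Then $\int_Y\varpi_K\,\alpha_{[n]\setminus L}$ equals $|W|/\det C_K$ if $K=L$, by Lemmas 1(b) and 4. It is zero otherwise, because the integrand contains a factor $\alpha_k\varpi_k$. So the classes $\varpi_K$ are linearly independent in $H^*(Y)$.

## 6. The numerical values of the coefficients

Let $K$ and $J=K\cup\{j\}$ be connected, so that $j$ is an end node of the tree $J$. By (1.1), the numbers $m_i=m_{i,K}^J$ are the unique solution of the system $\sum_{i\in K}C_{ki}m_i+C_{kj}=0$, $k\in K$. Hence
$$m_{i,K}^J=y_i/y_j$$
for any vector $(y_l)_{l\in J}$ with $y_j\ne0$ that satisfies
$$2y_k=\sum_{l\in J\setminus\{k\}}|C_{kl}|\,y_l\qquad(k\in K).\tag{6.1}$$
Column $j$ of $C_J^{-1}$ is one such vector, which recovers the ratio formula of [GJYZZ].

The table lists a solution for every pair $(J,j)$, up to diagram automorphism. The nodes of $J$ have the Bourbaki numbering. In type E the long chain is $1,3,4,5,\dots$, and node $2$ is attached to node $4$. The off-diagonal Cartan entries are $0$ or $-1$, except for $C_{r-1,r}=-2$ in $\mathrm B_r$, $C_{r,r-1}=-2$ in $\mathrm C_r$, $C_{23}=-2$ in $\mathrm F_4$, and $C_{21}=-3$ in $\mathrm G_2$.

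The last column checks (6.1) at the branch node or at the long end of the multiple edge, when that node lies in $K$. At every other node of $K$, (6.1) says that $2y_k$ is the sum of the one or two neighbouring entries, which can be read off directly.

| $(K,J)$ | $j$ | $(y_1,\dots,y_r)$ | Check |
|---|---|---|---|
| $(\mathrm A_{r-1},\mathrm A_r)$ | $r$ | $(1,2,\dots,r)$ | |
| $(\mathrm A_{r-1},\mathrm B_r)$ | $r$ | $(2,4,\dots,2r-2,\ r)$ | $4r-4=(2r-4)+2r$ |
| $(\mathrm B_{r-1},\mathrm B_r)$ | $1$ | $(2,\dots,2,1)$ | $4=2+2\cdot1$ |
| $(\mathrm A_{r-1},\mathrm C_r)$ | $r$ | $(1,2,\dots,r)$ | |
| $(\mathrm C_{r-1},\mathrm C_r)$ | $1$ | $(1,\dots,1)$ | $2=2\cdot1$ |
| $(\mathrm A_{r-1},\mathrm D_r)$ | $r$ | $(2,4,\dots,2r-4,\ r-2,\ r)$ | $4r-8=(2r-6)+(r-2)+r$ |
| $(\mathrm D_{r-1},\mathrm D_r)$ | $1$ | $(2,\dots,2,1,1)$ | $4=2+1+1$ |
| $(\mathrm A_5,\mathrm E_6)$ | $2$ | $(1,2,2,3,2,1)$ | $6=2+2+2$ |
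| $(\mathrm D_5,\mathrm E_6)$ | $6$ | $(2,3,4,6,5,4)$ | $12=3+4+5$ |
| $(\mathrm A_6,\mathrm E_7)$ | $2$ | $(4,7,8,12,9,6,3)$ | $24=7+8+9$ |
| $(\mathrm D_6,\mathrm E_7)$ | $1$ | $(2,2,3,4,3,2,1)$ | $8=2+3+3$ |
| $(\mathrm E_6,\mathrm E_7)$ | $7$ | $(2,3,4,6,5,4,3)$ | $12=3+4+5$ |
| $(\mathrm A_7,\mathrm E_8)$ | $2$ | $(5,8,10,15,12,9,6,3)$ | $30=8+10+12$ |
| $(\mathrm D_7,\mathrm E_8)$ | $1$ | $(4,5,7,10,8,6,4,2)$ | $20=5+7+8$ |
| $(\mathrm E_7,\mathrm E_8)$ | $8$ | $(2,3,4,6,5,4,3,2)$ | $12=3+4+5$ |
| $(\mathrm B_3,\mathrm F_4)$ | $4$ | $(2,4,3,2)$ | $8=2+2\cdot3$ |
| $(\mathrm C_3,\mathrm F_4)$ | $1$ | $(2,3,2,1)$ | $6=2+2\cdot2$ |
| $(\mathrm A_1,\mathrm G_2)$ | $2$ | $(1,2)$ | |
| $(\mathrm A_1,\mathrm G_2)$ | $1$ | $(2,3)$ | $6=3\cdot2$ |

The ratios $y_i/y_j$ reproduce all nineteen rows of [H, Table 2]. In the three rows $(\mathrm A_{r-1},\mathrm E_r)$, that table numbers the nodes of $K$ consecutively along the chain.
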